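\documentclass[reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\clo}{\overline{\Omega}}
\newcommand{\cla}{\overline{A}}
\newcommand{\ind}{\mathbf{1}_A}

\title{A Short Proof of the Coexistence of Predator and Prey\\ with an Exclusion Zone and an Allee Effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider a diffusive predator--prey system with a strong Allee effect for the prey and a zone that the predators cannot enter. Berestycki, Fagan and Safsten proved by a topological degree argument that the two species coexist at equilibrium, in any dimension, once this zone is wide enough. We obtain their theorem from the maximum principle and one application of Schauder's fixed point theorem. The main device is an artificial immigration of predators, which rules out the prey-only state and yet vanishes at every fixed point. The proof needs no eigenvalue problem, homotopy or degree computation, and it gives an explicit width that depends only on the growth and diffusion of the prey. It also applies when the predator domain is disconnected, and then yields predators on at least one component. An example shows that they cannot in general occupy every component.
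\end{abstract}

\section{Introduction}

\subsection{Exclusion zones and the Allee effect}

A population with a strong Allee effect declines whenever its density falls below a threshold. Efficient predators can push their prey under this threshold and so destroy their own food supply. A region closed to predators, such as a marine reserve, may prevent the collapse: the prey remain abundant there and spill over into the hunted area.

Berestycki, Fagan and Safsten~\cite{BFS} turned this picture into an existence theorem for steady states in which both species are present. The system always has steady states without predators, and the difficulty is to avoid them. The purpose of this paper is to show that a suitably chosen fixed point map avoids them automatically.

\subsection{The predator--prey model}

Let $\Omega\subset\R^N$, $N\geq1$, be a bounded smooth domain, and let $A$ be a nonempty smooth open set with $\cla\subset\Omega$. The prey live in $\Omega$ and the predators in $A$. At equilibrium their densities $u$ and $v$ satisfy
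\begin{equation}\label{eq:system}
\begin{cases}
-d_u\Delta u=f(u)-\beta\ind uv &\text{in }\Omega,\\
-d_v\Delta v=\alpha uv-\gamma v &\text{in }A,\\
\partial_\nu u=0 &\text{on }\partial\Omega,\\
\partial_\nu v=0 &\text{on }\partial A,
\end{cases}
\end{equation}
where $d_u,d_v,\alpha,\beta,\gamma$ are positive constants and $\nu$ is the outer normal. We write $F(s)=\int_0^sf$ and make the following assumptions on $f:[0,1]\to\R$.
\begin{enumerate}
\item[(F1)] $f$ is Lipschitz continuous, with constant $K$.
\item[(F2)] $f(0)=f(\theta)=f(1)=0$ for some $\theta\in(0,1)$.
\item[(F3)] $f<0$ on $(0,\theta)$ and $f>0$ on $(\theta,1)$.
\item[(F4)] $F(1)>0$.
\end{enumerate}
These are the hypotheses of~\cite{BFS}, except that $f$ is taken to be smooth there. A \emph{solution} of~\eqref{eq:system} is a pair with $0\leq u\leq1$ and $v\geq0$ that belongs to $W^{2,p}(\Omega)\times W^{2,p}(A)$ for every finite $p$. The ball of radius $r$ about the origin is denoted by $B_r$.

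\subsection{Coexistence solutions in any dimension}

Choose any $m\in(\theta,1)$ with $F(m)>0$, and put
\begin{equation}\label{eq:R0}
R_0=\sqrt{\frac{d_u}{2}}\int_0^m\frac{ds}{\sqrt{F(m)-F(s)}}.
\end{equation}
This number is finite, because $F<F(m)$ on $[0,m)$ and $F'(m)>0$.

\begin{theorem}\label{thm:main}
Suppose that {\rm(F1)--(F4)} hold, that $\gamma<\alpha$, and that $A\subset B_\rho\subset B_{\rho+R_0}\subset\Omega$. Then~\eqref{eq:system} has a solution such that $u$ is nonconstant, $0<u<1$ in $\clo$, and $u>m$ in $\clo\setminus B_{\rho+R_0}$. If $A$ is connected, then $v>0$ in $\cla$. In general, $v$ is positive on one or more components of $A$ and is zero on any others.
\end{theorem}

This is the main theorem of Berestycki, Fagan and Safsten~\cite[Theorem~1.2]{BFS}, with an explicit width $R_0$ that is independent of $N$, $\rho$, $d_v$, $\alpha$, $\beta$ and $\gamma$. Since $m$ may be taken close to $1$, it includes their observation that the prey are near carrying capacity far from the predators.

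The statement in~\cite{BFS} allows disconnected $A$ and asserts that $v>0$ in $A$. Its proof uses a positive principal Neumann eigenfunction on $A$, which in general exists only if $A$ is connected. Theorem~\ref{thm:disconnected} below shows that positivity on every component can in fact fail, however large $R_0$ is. The distinction made in Theorem~\ref{thm:main} is therefore necessary.

\subsection{Related literature}

Du and Shi~\cite{DuShi} introduced protection zones into diffusive predator--prey models, with logistic prey. Cui, Shi and Wu~\cite{CuiShiWu} treated a strong Allee effect and showed that a large zone prevents overexploitation when the Allee threshold is low. For recent work that includes directed movement, see Kuto and Oeda~\cite{KutoOeda}. Coexistence states of predator--prey systems are usually found by bifurcation or, following Dancer~\cite{Dancer}, by computing fixed point indices.

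The only earlier proof of the coexistence theorem known to us is the one in~\cite{BFS}. It builds a lower barrier for the prey from semilinear problems in a ball, in an annulus and in $\Omega\setminus\overline{B_\rho}$. The predator density is written as a multiple of a principal eigenfunction. The multiple is bounded by means of a uniform lower bound for these eigenfunctions and a boundary layer estimate. Finally, a homotopy and a product formula give the Leray--Schauder degree.

We keep two ideas from~\cite{BFS}. One is to hold the prey above a barrier that vanishes on $B_\rho$. The other is to show by the sliding method~\cite{BN} that $u\equiv1$ is the only prey-only state above the barrier. No result of~\cite{BFS} is used. The simplification comes from three changes.

First, a single one-dimensional profile serves both as the barrier and as the sliding function. This use of such profiles is classical, see~\cite{AW,BHM}, and the same profile and time map occur in the one-dimensional part of~\cite{BFS}.

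Second, we bound the predators by integrating the prey equation. Passing from a bound on the mass to a uniform bound is a familiar step for reaction--diffusion systems~\cite{Alikakos}. Here the map is arranged so that the mass bound holds for every input, and not only at fixed points. This produces an invariant convex set.

Third, we add a source of predators that acts only when the prey are abundant throughout $A$. This replaces the eigenvalue formulation and the degree computation. It is related to the small immigration term used by Hofbauer~\cite{Hofbauer} to find saturated equilibria of ecological differential equations, and to the gain functions of Nash~\cite{Nash}, which are positive parts that must vanish at a fixed point.

\section{Existence of a coexistence equilibrium}\label{sec:proof}

We prove Theorem~\ref{thm:main} in four steps. We use Schauder's theorem, by which a continuous self-map of a nonempty closed convex subset of a Banach space has a fixed point if its image is relatively compact~\cite[Corollary~11.2]{GT}. We also use two standard linear facts. Fix $p>N$, and let $D$ be a bounded smooth domain, $d>0$, and $c$ a measurable function with $0<c_0\leq c\leq c_1$.
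\begin{enumerate}
\item[(L1)] \emph{Solvability} \cite[Section~2.4]{Grisvard}. For $h\in L^p(D)$, the problem $-d\Delta z+cz=h$ in $D$, $\partial_\nu z=0$ on $\partial D$, has a unique solution $z\in W^{2,p}(D)$. It satisfies $\|z\|_{C^1(\overline D)}\leq C\|h\|_{L^p(D)}$, with $C=C(D,d,p,c_0,c_1)$.
\item[(L2)] \emph{Strong maximum principle and Hopf's lemma} \cite[Theorem~9.6]{GT}, \cite[Chapter~3]{Troianiello}. Suppose that $z$ has a nonpositive minimum at $x_0\in\overline D$, with $\partial_\nu z(x_0)=0$ if $x_0\in\partial D$. If $z$ is of class $W^{2,p}$ and satisfies $-d\Delta z+cz\geq0$ near $x_0$, then $z$ is constant near $x_0$. In particular, the solution in (L1) is positive on $\overline D$ if $h\geq0$ and $h\not\equiv0$.
\end{enumerate}
On $A$ these facts are applied to each of its finitely many components. Throughout we write
\[
g(s)=f(s)+Ks.
\]
This function is nondecreasing on $[0,1]$, with $g(0)=0$ and $g(1)=K$.

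\subsection*{Step 1. A family of barriers}

Define $\psi:[0,R_0]\to[0,m]$ by
\[
t=\sqrt{\frac{d_u}{2}}\int_0^{\psi(t)}\frac{ds}{\sqrt{F(m)-F(s)}}.
\]
Then $\frac{d_u}{2}(\psi')^2=F(m)-F(\psi)$. Hence $\psi'>0$ and $-d_u\psi''=f(\psi)$ on $(0,R_0)$, and $\psi'(R_0)=0$. Extend $\psi$ by $0$ for $t<0$ and by $m$ for $t>R_0$. On $(0,\infty)$ the extension is of class $C^{1,1}$ and satisfies $-d_u\psi''\leq f(\psi)$, since $f(m)>0$. Set
\[
w_r(x)=\psi(|x|-r),\qquad -R_0\leq r\leq\rho.
\]
As $B_{\rho+R_0}\subset\Omega$, we have $w_r=m$ and $\nabla w_r=0$ on $\partial\Omega$. As $\psi'\geq0$,
\begin{equation}\label{eq:sub}
-d_u\Delta w_r=-d_u\psi''-d_u\frac{N-1}{|x|}\,\psi'\leq f(w_r)\qquad\text{a.e. in }\{|x|>\max(r,0)\}.
\end{equation}

\begin{lemma}\label{lem:barrier}
Let $-R_0<r\leq\rho$, and let $u\in C(\clo)$ satisfy $w_r\leq u\leq1$. Let $q\in L^\infty(\Omega)$ be nonnegative and vanish where $|x|>r$. Then the solution of
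\[
-d_u\Delta U+(K+q)U=g(u)\quad\text{in }\Omega,\qquad\partial_\nu U=0\quad\text{on }\partial\Omega,
\]
satisfies $w_r<U\leq1$ in $\clo$. If $q\not\equiv0$, then $U<1$.
\end{lemma}

\begin{proof}
We have $g(u)\geq g(w_r)\geq0$ and $g(w_r)\not\equiv0$, so $U>0$ by (L2). The function $1-U$ solves the same problem with right-hand side $K+q-g(u)\geq q$, which gives both upper bounds.

Suppose that $z=U-w_r$ has a nonpositive minimum over $\clo$, and let $x_0$ be any minimum point. Since $w_r(x_0)\geq U(x_0)>0$, we have $|x_0|>r$. Also $x_0\neq0$. Otherwise $0<-r<R_0$, and since $U$ is differentiable,
\[
z(x)+z(-x)-2z(0)=-2\psi'(-r)|x|+o(|x|)<0
\]
for small $x\neq0$, which is impossible at a minimum. Near $x_0$ we therefore have $q=0$ and, by~\eqref{eq:sub},
\[
-d_u\Delta z+Kz\geq g(u)-g(w_r)\geq0.
\]
Since $\partial_\nu z=0$ on $\partial\Omega$, (L2) shows that $z$ is constant near $x_0$. The set of minimum points is thus nonempty, open and closed in $\clo$, and it omits the origin. This contradicts the connectedness of $\clo$.
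\end{proof}

\subsection*{Step 2. Solutions without predators}

\begin{lemma}\label{lem:one}
If $(u,0)$ solves~\eqref{eq:system} and $u\geq w_\rho$, then $u\equiv1$.
\end{lemma}

\begin{proof}
The map $r\mapsto w_r$ is continuous into $C(\clo)$, so there is a least $r\in[-R_0,\rho]$ with $u\geq w_r$. If $r>-R_0$, then Lemma~\ref{lem:barrier} with $q=0$ and $U=u$ gives $u>w_r$ on $\clo$, and $r$ could be decreased. Hence $u\geq w_{-R_0}\equiv m>\theta$, and so $f(u)\geq0$. Integrating the equation gives $\int_\Omega f(u)=0$. Thus $u\equiv1$.
\end{proof}

\subsection*{Step 3. A fixed point problem with immigration}

For $M>0$ consider the closed convex set
\[
X=\bigl\{(u,v)\in C(\clo)\times C(\cla):\ w_\rho\leq u\leq1,\ \ 0\leq v\leq M\bigr\}.
\]
To $(u,v)\in X$ we associate the \emph{immigration rate}
\[
\sigma(u)=\max\Bigl\{0,\ \min_{\cla}\,(\alpha u-\gamma)\Bigr\}\in[0,\alpha].
\]
We define $T(u,v)=(U,V)$ by solving, in this order, the linear Neumann problems
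\begin{align}
-d_u\Delta U+(K+\beta\ind v)U&=g(u)&&\text{in }\Omega,\label{eq:U}\\
-d_v\Delta V+\gamma V&=\alpha Uv+\sigma(u)&&\text{in }A.\label{eq:V}
\end{align}

\begin{proposition}\label{prop:fixed}
If $M$ is large enough, then $T$ has a fixed point in $X$.
\end{proposition}

\begin{proof}
Since $A\subset B_\rho$, Lemma~\ref{lem:barrier} with $q=\beta\ind v$ gives $w_\rho<U\leq1$. Then $V\geq0$ by (L2). Integrating~\eqref{eq:U}, we get
\[
\beta\int_AUv\leq\int_\Omega g(u)\leq K|\Omega|.
\]
Since $0\leq Uv\leq M$, it follows that $\int_A(Uv)^p\leq M^{p-1}K|\Omega|/\beta$. Applying (L1) to~\eqref{eq:V} yields
\[
\|V\|_{C^1(\cla)}\leq C\bigl(M^{1-1/p}+1\bigr),
\]
with $C$ independent of $M$, $u$ and $v$. Fix $M$ so large that the right-hand side is at most $M$. Then $T(X)\subset X$.

By (L1), $T(X)$ is bounded in $C^1(\clo)\times C^1(\cla)$, so it is relatively compact in $X$. If $T(\tilde u,\tilde v)=(\tilde U,\tilde V)$, then $U-\tilde U$ solves~\eqref{eq:U} with right-hand side $g(u)-g(\tilde u)-\beta\ind(v-\tilde v)\tilde U$. By (L1) again, $U$ depends continuously on $(u,v)$, and then so does $V$. Schauder's theorem now applies.
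\end{proof}

\subsection*{Step 4. The immigration vanishes}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(u,v)$ be a fixed point of $T$. Then~\eqref{eq:U} is the prey equation of~\eqref{eq:system}, and~\eqref{eq:V} reads
\[
-d_v\Delta v=(\alpha u-\gamma)v+\sigma(u)\quad\text{in }A,\qquad\partial_\nu v=0\quad\text{on }\partial A.
\]
If $\sigma(u)>0$, then $\alpha u-\gamma>0$ throughout $A$. The right-hand side is then positive, whereas the left-hand side has integral zero. Hence $\sigma(u)=0$.

This has two consequences. First, $(u,v)$ solves~\eqref{eq:system}; it has the required regularity by (L1), since the right-hand sides are bounded. Second,
\[
\min_{\cla}u\leq\gamma/\alpha<1,
\]
so $v\not\equiv0$ by Lemma~\ref{lem:one}.

Since $-d_v\Delta v+\gamma v\geq0$, (L2) shows that on the closure of each component of $A$ the function $v$ is either positive or identically zero. Lemma~\ref{lem:barrier} gives $w_\rho<u<1$, which contains the stated bounds on $u$. Finally, if $u$ were constant, its equation in $\Omega\setminus\cla$ would give $f(u)=0$, and its equation in $A$ would then give $uv\equiv0$, which is false.
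\end{proof}

\section{Empty components of a disconnected predator domain}\label{sec:disconnected}

This section is independent of the proof above. It explains why Theorem~\ref{thm:main} does not claim positivity on every component of $A$. Efficient predators in a thick shell let so few prey through that predators enclosed by the shell cannot survive.

\begin{theorem}\label{thm:disconnected}
Let $N\geq1$, and let $f$ be smooth and satisfy {\rm(F1)--(F4)} and $f'(0)<0$. There exist $\rho>2$ and $\varepsilon_0\in(0,1)$, depending only on $N$, $f$ and $d_u$, with the following property. Suppose that $\varepsilon:=\gamma/\alpha\leq\varepsilon_0$, and let
\[
A=B_\delta\cup\bigl(B_\rho\setminus\overline{B_{2\delta}}\bigr),\qquad\delta=\tfrac12\varepsilon^{1/N}.
\]
Then there is no $\Omega\supset\overline{B_\rho}$ for which~\eqref{eq:system} has a solution with $v>0$ throughout $A$.
\end{theorem}

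The hypotheses hold, for example, for $f(s)=s(s-\theta)(1-s)$ with $0<\theta<1/2$.

\begin{proof}
Suppose that $(u,v)$ is such a solution; $\rho$ and $\varepsilon_0$ will be chosen below. By (L2), $v>0$ on $\cla$. Dividing the predator equation by $v$ and integrating, we obtain
\[
\int_A(\alpha u-\gamma)=-d_v\int_A\frac{|\nabla v|^2}{v^2}\leq0.
\]
Therefore $\int_{B_\rho}u\leq\varepsilon|A|+|B_{2\delta}|\leq2\varepsilon|B_\rho|$.

The prey equation gives $\Delta u\geq-k^2u$ with $k^2=K/d_u$, so $u(x)\cosh(ky)$ is subharmonic in $\Omega\times\R$. The mean value inequality on unit balls of $\R^{N+1}$ then gives
\begin{equation}\label{eq:small}
u\leq C\varepsilon\rho^N\qquad\text{in }\overline{B_{\rho-1}},
\end{equation}
where $C$ depends only on $N$ and $k$.

Since $f'(0)<0$, there is $\kappa>0$ such that $f(s)\leq-d_u\kappa^2s$ on $[0,\theta/2]$. Choose first $\rho>2$ and then $\varepsilon_0\in(0,1)$ so that
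\[
CN\rho^N\cosh\kappa<H:=\cosh\frac{\kappa(\rho-1)}{\sqrt N}
\qquad\text{and}\qquad C\varepsilon_0\rho^N\leq\frac\theta2.
\]
By~\eqref{eq:small}, $\Delta u\geq\kappa^2u$ in $B_{\rho-1}$. The function $h(x)=\sum_{i=1}^N\cosh(\kappa x_i)$ satisfies $\Delta h=\kappa^2h$, and $h\geq H$ on $\partial B_{\rho-1}$. The maximum principle gives $u\leq C\varepsilon\rho^Nh/H$ in $B_{\rho-1}$. Since $h\leq N\cosh\kappa$ in $B_1$, we conclude that $u<\varepsilon=\gamma/\alpha$ in $B_1\supset B_\delta$. Integrating the predator equation over the component $B_\delta$ now yields
\[
0=\int_{B_\delta}(\alpha u-\gamma)v<0,
\]
a contradiction.
\end{proof}

\section{Discussion}

Each hypothesis has a distinct role in the proof. The width of the exclusion zone leaves room for the barrier $w_\rho$, which protects the prey against any amount of predation. The bounded production of prey limits the number of predators. The inequality $\gamma<\alpha$ is used once, to ensure that immigration would be switched on at $u\equiv1$.

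Like the degree argument of~\cite{BFS}, the proof says nothing about uniqueness or stability, and the simulations reported there suggest that some equilibria lose stability to periodic orbits. Theorem~\ref{thm:disconnected} raises a further question: for which arrangements of several predator territories can all of them be occupied at equilibrium?

\end{document}
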